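\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{introthm*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{chunk}[equation]{}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\smd}{\operatorname{smd}}
\newcommand{\thick}{\operatorname{thick}}
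\newcommand{\Coprod}{\operatorname{Coprod}}
\newcommand{\gen}[1]{\overline{\langle #1\rangle}}
\newcommand{\Dl}[1][0]{\cD^{\leq #1}}

\begin{document}

\title{A Short Proof that Approximability Glues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangulated category is \emph{approximable} if its bounded-above objects can be resolved, with uniform bounds, by coproducts of shifts of one compact generator. Burke, Neeman and Pauwels proved that, under a necessary vanishing hypothesis, this property survives gluing along a recollement. Their proof lifts approximations from one of the outer categories, one cone at a time.

We give a short proof in which nothing is lifted. It rests on the observation that the subcategories which can be approximated uniformly, to every order, are closed under extensions.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

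Suppose the triangulated category $\cD$ has coproducts, a compact generator $G$ and a t-structure. An approximation of order $m$ to an object $X$ is an exact triangle $E\to X\to D$ with $D\in\Dl[-m]$. Its cost is measured by the number of cones, and the range of shifts, needed to build $E$ from coproducts of shifts of $G$. Neeman \cite{NeApprox} calls $\cD$ \emph{approximable} if $G$ is suitably bounded and all objects of $\Dl$ have approximations of order one at a bounded cost. Now consider a recollement
\[
\begin{tikzcd}[column sep=large]
\cD_{F} \arrow[r, "i_{*}"] & \cD \arrow[l, shift left = 4.3, "i^{!}"'] \arrow[l, shift right = 4.3, "i^{*}"'] \arrow[r, "j^{*}"] & \cD_{U} \arrow[l, shift left = 4.3, "j_{*}"'] \arrow[l, shift right = 4.3, "j_{!}"']
\end{tikzcd}
\]
with $\cD$ compactly generated. We give a new proof of the main theorem of Burke, Neeman and Pauwels \cite[Theorem 4.1]{BNP}.

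\begin{introthm*}
Suppose $\cD_F$ and $\cD_U$ are approximable. Then $\cD$ has a compact generator. If some compact generator $G$ satisfies $\Hom_\cD(\Sigma^{-n}G,G)=0$ for $n\gg0$, then $\cD$ is approximable.
\end{introthm*}

Give $\cD$ the t-structure generated by $G$. Call a subcategory \emph{tame} if, for each $m$, its objects have approximations of order $m$ at a bounded cost. We must show that $\Dl$ is tame, and two facts suffice. First, an extension of two tame subcategories is tame: if the left one is approximated finely enough, its error term splits off. Second, if $\cC$ is approximable and an exact left adjoint $\cC\to\cD$ sends the generator to a tame object, then it sends all of $\cC^{\leq0}$ to a tame subcategory. We apply the second fact to $j_!$. The outcome lets us apply it to $i_*$, and the triangle $j_!j^*X\to X\to i_*i^*X$ then finishes the proof.

The proof in \cite{BNP} begins by comparing a glued t-structure with the one generated by $G$. It then represents morphisms of $\cD_F$ by roofs in $\cD$, improves the roofs, and lifts maps $E'\to i^*X$ to $\cD$ by induction on the number of cones in $E'$; see \cite[Lemmas 4.2--4.5]{BNP}. Lank \cite{Lank} recently proved the analogous theorem for weak approximability. He refines the lifting so that the bounds do not deteriorate from one cone to the next, and he reports a related argument in unpublished work of Pauwels. For results in the converse direction, see Zhu, Zheng and Fu \cite{ZZF}. The argument below needs no glued t-structure, no roofs and no lifts, and it treats $\cD_F$ and $\cD_U$ by the same lemma. We quote nothing from the theory of approximable categories except the definition. The standard results we do use are stated in Section~\ref{sec:notation}.

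Several of the ideas have earlier sources. Viewing approximability as a statement about a closure in a metric is due to Neeman \cite{NeSurvey}. Our extension argument is modelled on his proof that the objects approximable by compact ones form a triangulated subcategory \cite[Proposition 0.19]{NeApprox}, which has its roots in the pseudo-coherent complexes of SGA~6. Lemma~\ref{lem:detect} is a two-sided form of \cite[Lemma 2.9]{BNP}, with essentially the same proof, and the compact generator we construct is the one of \cite{BNP}. What we add is the use of whole subcategories, approximated uniformly and to all orders, in place of the lifting of morphisms.

\section{Notation and definitions}\label{sec:notation}

All triangulated categories have coproducts. Subcategories are full and closed under isomorphism, images under functors are essential images, and an object also stands for the subcategory of objects isomorphic to it.

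\begin{chunk}\label{ch:star}
For subcategories $\cA$ and $\cB$, we write $\cA*\cB$ for the objects $X$ admitting an exact triangle $A\to X\to B$ with $A\in\cA$ and $B\in\cB$. This operation is associative \cite[1.3.10]{BBD}. Coproducts of exact triangles are exact, so $\cA*\cB$ is closed under coproducts whenever $\cA$ and $\cB$ are. We write $\Add(\cA)$ for the coproducts of objects of $\cA$, $\smd(\cA)$ for their direct summands, and $\thick(\cA)$ for the thick subcategory they generate.

Given an object $K$ and integers $a\leq b$ and $n>0$, put
\begin{align*}
K[a,b]&=\{\Sigma^{-i}K\mid a\leq i\leq b\},\\
\Coprod_n(K[a,b])&=\Add(K[a,b])*\cdots*\Add(K[a,b])\qquad(n\text{ factors}),\\
\gen{K}_n^{[a,b]}&=\smd\big(\Coprod_n(K[a,b])\big).
\end{align*}
\end{chunk}

\begin{chunk}\label{ch:compact}
A set $\cS$ of compact objects \emph{generates} if $X=0$ whenever $\Hom(\Sigma^nS,X)=0$ for all $S\in\cS$ and $n\in\bZ$. In that case every compact object lies in $\thick(\cS)$, by \cite[Theorem 2.1]{Ne96}.
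\end{chunk}

\begin{chunk}\label{ch:tstr}
For a t-structure on $\cC$, the subcategory $\cC^{\leq n}=\Sigma^{-n}\cC^{\leq0}$ is the left orthogonal of $\cC^{\geq n+1}$. It is therefore closed under coproducts, extensions and summands. We write $\tau^{\leq m}$ and $\cH^m$ for the truncation and cohomology functors. We need two results.
\begin{enumerate}
\item \cite[1.3.7]{BBD} Suppose $\bigcap_n\cC^{\leq n}=0=\bigcap_n\cC^{\geq n}$. If $\cH^m(X)=0$ for all $m>r$, then $X\in\cC^{\leq r}$. If $\cH^m(X)=0$ for all $m<r$, then $X\in\cC^{\geq r}$.
\item \cite[Theorem A.1]{AJS} Let $G\in\cD$ be compact. The smallest subcategory containing $G$ and closed under $\Sigma$, coproducts and extensions is the aisle $\Dl$ of a t-structure, said to be \emph{generated by $G$}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{ch:approx}
\cite[Definition 0.21]{NeApprox} The category $\cC$ is \emph{approximable} if it has a compact generator $H$, a t-structure and an integer $A>0$ satisfying
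\begin{enumerate}
\item $\Sigma^AH\in\cC^{\leq0}$ and $\Hom_\cC(\Sigma^{-A}H,\cC^{\leq0})=0$;
\item $\cC^{\leq0}\subset\gen{H}_A^{[-A,A]}*\cC^{\leq-1}$.
\end{enumerate}
We call $(H,\cC^{\leq0},A)$ \emph{approximation data} for $\cC$.
\end{chunk}

\begin{chunk}\label{ch:rec}
A diagram of exact functors as in the introduction is a \emph{recollement} if there are adjunctions $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$, the functors $i_*,j_!,j_*$ are fully faithful, $j^*i_*=0$, and for each $X\in\cD$ the units and counits extend to natural exact triangles
\[
j_!j^*X\to X\to i_*i^*X\qquad\text{and}\qquad i_*i^!X\to X\to j_*j^*X.
\]
Only the first triangle will be used. The left adjoints $i^*,i_*,j_!,j^*$ preserve coproducts, so by adjunction $i^*$ and $j_!$ preserve compact objects. Since $i_*Y=0$ forces $Y=0$, adjunction also shows that $i^*$ takes a generating set of compact objects of $\cD$ to a generating set of $\cD_F$.
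\end{chunk}

\section{$t$-structure detected by a generator}

In an approximable category, maps out of the generator locate an object in the t-structure, up to a bounded error.

\begin{lemma}\label{lem:detect}
Let $(H,\cC^{\leq0},A)$ be approximation data for $\cC$, let $X\in\cC$ and let $r\in\bZ$.
\begin{enumerate}
\item If $\Hom_\cC(\Sigma^{-n}H,X)=0$ for all $n>r$, then $X\in\cC^{\leq r+A}$.
\item If $\Hom_\cC(\Sigma^{-n}H,X)=0$ for all $n<r$, then $X\in\cC^{\geq r-A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{ch:approx}(1), an object of $\bigcap_n\cC^{\leq n}$ or of $\bigcap_n\cC^{\geq n}$ receives no nonzero map from any shift of $H$, and so it vanishes. By \ref{ch:tstr}(1), it is then enough to show that $\cH^m(X)=0$ whenever $\Hom_\cC(\Sigma^{-n}H,X)=0$ for $m-A\leq n\leq m+A$.

Shifting \ref{ch:approx}(2) gives an exact triangle $E\to\tau^{\leq m}X\to D$ with $E\in\gen{H}_A^{[m-A,m+A]}$ and $D\in\cC^{\leq m-1}$. Our assumption gives $\Hom_\cC(E,X)=0$, so the map $\tau^{\leq m}X\to X$ factors through $D$. This map induces an isomorphism on $\cH^m$, while $\cH^m(D)=0$. Hence $\cH^m(X)=0$.
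\end{proof}

\section{Tame subcategories}\label{sec:tame}

In this section $\cD$ has a compact generator $G$, and $c>0$ is an integer with $\Hom_\cD(\Sigma^{-n}G,G)=0$ for all $n\geq c$. We give $\cD$ the t-structure generated by $G$. The objects $X$ with $\Hom_\cD(\Sigma^{-n}G,X)=0$ for all $n\geq c$ include $G$, and are closed under $\Sigma$, coproducts and extensions. Thus
\begin{equation}\label{eq:vanish}
\Hom_\cD(\Sigma^{-n}G,\Dl)=0\qquad\text{for all } n\geq c.
\end{equation}
For $B>0$ abbreviate $\cE_B=\Coprod_B(G[-B,B])$. These subcategories increase with $B$ and are closed under coproducts. They satisfy $\Sigma^{\pm1}\cE_B\subset\cE_{B+1}$ and $\cE_B*\cE_{B'}\subset\cE_{B+B'}$. From $G\in\Dl$ and \eqref{eq:vanish} we get
\begin{equation}\label{eq:E}
\cE_B\subset\Dl[B]\qquad\text{and}\qquad\Hom_\cD(\cE_B,\Dl[-B-c])=0.
\end{equation}

\begin{defn}
A subcategory $\cX\subset\cD$ is \emph{tame} if for every $m>0$ there is an integer $B>0$ with $\cX\subset\cE_B*\Dl[-m]$.
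\end{defn}

The object $G$ is tame, and so is any subcategory of a tame subcategory. By \eqref{eq:E}, each tame subcategory lies in some $\Dl[B]$.

\begin{lemma}\label{lem:closure}
If $\cX$ and $\cY$ are tame, then so are
\[
\Sigma^{\pm1}\cX,\qquad \cX\cup\cY,\qquad \Add(\cX),\qquad \cX*\cY,\qquad \smd(\cX).
\]
\end{lemma}

\begin{proof}
The first three are immediate from the properties of $\cE_B$ listed above and from~\ref{ch:star}.

For $\cX*\cY$, fix $m>0$. First choose $B$ with $\cY\subset\cE_B*\Dl[-m]$. Then put $m'=m+B+c$, and choose $B'$ with $\cX\subset\cE_{B'}*\Dl[-m']$. By \eqref{eq:E}, in an exact triangle $D\to Z\to E\to\Sigma D$ with $D\in\Dl[-m']$ and $E\in\cE_B$ the last map is zero, so $Z\cong E\oplus D$. This shows $\Dl[-m']*\cE_B\subset\cE_B*\Dl[-m']$, and therefore
\begin{align*}
\cX*\cY&\subset\cE_{B'}*\Dl[-m']*\cE_B*\Dl[-m]\\
&\subset\cE_{B'}*\cE_B*\Dl[-m']*\Dl[-m]\ \subset\ \cE_{B+B'}*\Dl[-m].
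\end{align*}

For $\smd(\cX)$ we use the Eilenberg swindle, as in \cite[Lemma 3.1(5)]{Lank}. Let $X$ be a summand of $Z\in\cX$, and let $W$ be the coproduct of countably infinitely many copies of $Z$. Then $W\cong W\oplus X$, which gives a split triangle $W\to W\to X\to\Sigma W$. Hence $\smd(\cX)\subset\Add(\cX)*\Sigma\Add(\cX)$, and the right side is tame by the cases already proved.
\end{proof}

Combining the lemma with \ref{ch:compact}, we obtain:

\begin{cor}\label{cor:thick}
The tame objects form a thick subcategory of $\cD$, which contains every compact object. If $K$ is a tame object and $A>0$, then the subcategory $\gen{K}_A^{[-A,A]}$ is tame.
\end{cor}

\section{Gluing approximability}

We can now prove the theorem of the introduction, which we restate with the approximation data made explicit.

\begin{theorem}\label{thm:main}
In a recollement as in \ref{ch:rec}, suppose that $\cD$ is compactly generated and that $\cD_F$ and $\cD_U$ are approximable. Then $\cD$ has a compact generator. If $G$ is any compact generator with $\Hom_\cD(\Sigma^{-n}G,G)=0$ for $n\gg0$, then $\cD$ is approximable, with data consisting of $G$, the t-structure generated by $G$ and a suitable integer.
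\end{theorem}

One lemma handles both outer categories. The iteration in its proof is that of \cite[2.2.1 and 2.2.2]{NeApprox}.

\begin{lemma}\label{lem:transfer}
Let $\cD$ and $G$ be as in Section~\ref{sec:tame}, and let $(H,\cC^{\leq0},A)$ be approximation data for $\cC$. Let $f:\cC\to\cD$ be an exact functor with a right adjoint $g$. If the object $fH$ is tame, then so is the subcategory $\cX=f(\cC^{\leq0})$.
\end{lemma}

\begin{proof}
We first bound $\cX$. Choose $a>0$ with $fH\in\Dl[a]$. For $Y\in\cD^{\geq a+A+1}$ and $n\leq A$ we have
\[
\Hom_\cC(\Sigma^{-n}H,gY)\cong\Hom_\cD(\Sigma^{-n}fH,Y)=0,
\]
so $gY\in\cC^{\geq1}$ by Lemma~\ref{lem:detect}(2). By adjunction $\Hom_\cD(\cX,Y)=0$. As this holds for all such $Y$, we have $\cX\subset\Dl[a+A]$.

The subcategory $\cP=\gen{fH}_A^{[-A,A]}$ is tame by Corollary~\ref{cor:thick}. Since $f$ is exact and preserves coproducts, \ref{ch:approx}(2) gives $\cX\subset\cP*\Sigma\cX$. Fix $m>0$ and iterate this inclusion $k=a+A+m$ times:
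\[
\cX\subset\big(\cP*\Sigma\cP*\cdots*\Sigma^{k-1}\cP\big)*\Sigma^k\cX.
\]
The term in parentheses is tame by Lemma~\ref{lem:closure}, so it lies in $\cE_B*\Dl[-m]$ for some $B$. The last term lies in $\Dl[-m]$. Hence $\cX\subset\cE_B*\Dl[-m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix approximation data for $\cD_F$ and $\cD_U$, with generators $G_F$ and $G_U$.

\emph{The generator.} Let $\cS$ be a generating set of compact objects of $\cD$. By \ref{ch:rec} and \ref{ch:compact} we have $G_F\in\thick(i^*\cS)$. Only finitely many members of $\cS$ are involved, so $G_F\in\thick(i^*K)$ for a single compact $K\in\cD$. We claim that the compact object $K\oplus j_!G_U$ generates $\cD$. Suppose $X$ receives no nonzero map from its shifts. By adjunction $j^*X=0$, so $X\cong i_*i^*X$. By adjunction again, $i^*X$ receives no nonzero map from the shifts of $i^*K$, hence none from those of $G_F$. Thus $i^*X=0$ and $X=0$.

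From now on $G$ is any compact generator satisfying the vanishing hypothesis, and we use the notation of Section~\ref{sec:tame}.

\emph{The subcategory $j_!j^*(\Dl)$ is tame.} The object $j_!G_U$ is compact, hence tame, so $j_!(\cD_U^{\leq0})$ is tame by Lemma~\ref{lem:transfer}. Since $j_!G_U\in\thick(G)$, it follows from \eqref{eq:vanish} that
\[
\Hom_{\cD_U}\big(\Sigma^{-n}G_U,\,j^*(\Dl)\big)\cong\Hom_\cD\big(\Sigma^{-n}j_!G_U,\,\Dl\big)=0\qquad\text{for } n\gg0.
\]
Lemma~\ref{lem:detect}(1) now gives an integer $b$ with $j^*(\Dl)\subset\cD_U^{\leq b}$. So $j_!j^*(\Dl)$ lies in the tame subcategory $\Sigma^{-b}j_!(\cD_U^{\leq0})$.

\emph{The subcategory $i_*i^*(\Dl)$ is tame.} The object $i_*i^*G$ lies in $G*\Sigma j_!j^*G$, so it is tame by the previous step and Lemma~\ref{lem:closure}. Both $i^*G$ and $G_F$ are compact generators of $\cD_F$, so $\thick(i^*G)=\thick(G_F)$. This equality has two consequences. First, $i_*G_F$ is tame by Corollary~\ref{cor:thick}, and so $i_*(\cD_F^{\leq0})$ is tame by Lemma~\ref{lem:transfer}. Second, $i^*G\in\cD_F^{\leq b'}$ for some $b'$, because $\bigcup_n\cD_F^{\leq n}$ is thick and contains $G_F$. As $i^*$ is exact and preserves coproducts, \ref{ch:tstr}(2) then gives $i^*(\Dl)\subset\cD_F^{\leq b'}$. So $i_*i^*(\Dl)$ lies in the tame subcategory $\Sigma^{-b'}i_*(\cD_F^{\leq0})$.

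\emph{Conclusion.} The first triangle of \ref{ch:rec} gives
\[
\Dl\subset j_!j^*(\Dl)*i_*i^*(\Dl),
\]
so $\Dl$ is tame by Lemma~\ref{lem:closure}. Taking $m=1$, we find $B$ with $\Dl\subset\cE_B*\Dl[-1]$. Put $A=\max(B,c)$. Then \ref{ch:approx}(2) holds because $\cE_B\subset\gen{G}_A^{[-A,A]}$, and \ref{ch:approx}(1) holds by $G\in\Dl$ and \eqref{eq:vanish}.
\end{proof}

\begin{rem}
The bound on the number of cones in \ref{ch:approx}(2) is used in Lemma~\ref{lem:transfer}, where $\cP$ must arise from $fH$ by finitely many of the operations of Lemma~\ref{lem:closure}. Weak approximability provides no such bound, so the argument as given does not reprove Lank's theorem \cite[Theorem 1.1]{Lank}.
\end{rem}

\end{document}
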